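# Rational double points in mixed characteristic: short proofs of the quotient and perfectoid tower theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi proved that an ADE singularity in mixed characteristic is a quotient of a ramified regular local ring, and that it admits a perfectoid tower whose tilt has the same type. We give short, self-contained proofs. The tower comes directly from the equation, by Euler's identity and Hensel's lemma, with no groups or prisms. The quotient description follows from an orbit count and a degree count, with no explicit polyhedral invariants and no invariant theory in characteristic $p$.

## 1. Statements and background

Let $k$ be an algebraically closed field of characteristic $p$. Let $W=W(k)$, with Frobenius $\sigma$ and fraction field $K$. Fix a row of the following table and put $f=x^2+g(y,z)$.

| Type | $g$ | $p\ge$ | $G$ | order $\#G$ | weights $(a,b,c)$ of $x,y,z$ |
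|---|---|---|---|---|---|
| $A_n$, $n\ge1$ | $y^2+z^{n+1}$ | 3 | $\mu_{n+1}$ | $n+1$ | $(n+1,n+1,2)$ |
| $D_n$, $n\ge4$ | $y^2z+z^{n-1}$ | 3 | $\mathbf D_{4(n-2)}$ | $4(n-2)$ | $(n-1,n-2,2)$ |
| $E_6$ | $y^3+z^4$ | 5 | $\mathbf T$ | 24 | $(6,4,3)$ |
| $E_7$ | $y^3+yz^3$ | 5 | $\mathbf O$ | 48 | $(9,6,4)$ |
| $E_8$ | $y^3+z^5$ | 7 | $\mathbf I$ | 120 | $(15,10,6)$ |

The polynomial $f$ is homogeneous of weight $2a$. The group $G\subset \mathrm{SL}_{2,W}$ is the binary polyhedral group scheme recalled in §5.

Let $R=S/(f)$, where $S$ is any three-dimensional complete regular local ring of mixed characteristic with residue field $k$ and regular parameters $x,y,z$. The three main theorems of Hayashi [H] are the following.

**Theorem A.** *The finite group scheme $G$ is linearly reductive, and $R\cong A^G$ for a ramified two-dimensional complete regular local ring $A$. More precisely, $S\cong W[[x,y,z]]/(p-Q)$ with $Q\in(x,y,z)$, and one can take*
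$$A=W[[u,v]]/(p-Q(X,Y,Z))$$
*for $G$-invariant forms $X,Y,Z\in W[u,v]$ of degree at least two.*

**Theorem B.** *Let $\Lambda$ be a ring with a Frobenius lift $\sigma$. Let $H$ be a flat affine group scheme over $\Lambda$ that is linearly reductive, meaning that $M\mapsto M^H$ is exact. Suppose the relative Frobenius of $H$ modulo $p$ lifts to a homomorphism $F\colon H\to H^{(p)}=H\otimes_{\Lambda,\sigma}\Lambda$. If $H$ acts linearly on $\Lambda[x_1,\dots,x_n]$ or $\Lambda[[x_1,\dots,x_n]]$, then this ring has an $F$-equivariant Frobenius lift extending $\sigma$, which restricts to a Frobenius lift of the invariant subring.*

**Theorem C.** *There is a perfectoid tower arising from $(R,(p))$ whose tilt is the Frobenius tower of*
$$k[[x,y,z]]/(f)\cong k[[u,v]]^{G_k}.$$

Our Theorem B is slightly more general than [H, Theorems B and 4.7]. Those assume a functorial Reynolds operator, which implies exactness, and for power series they assume that $\Lambda$ is $p$-adically complete.

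### Previous proofs

For $p\ge7$, Carvajal-Rojas, Ma, Polstra, Schwede and Tucker [CMPST] established the normal forms in the table and constructed split regular covers. The only earlier proofs of Theorems A–C that I know are those in [H].

There, Theorem A is proved case by case, using coordinate changes and Klein's explicit invariants of degree up to 30. In types $D$ and $E$, generation of the invariant ring is reduced to the corresponding theorem in characteristic $p$, quoted from Hashimoto [Has] and Leuschke–Wiegand [LW].

Theorem C is then obtained in five steps: apply Theorem A, lift Frobenius to each group scheme $G$, apply Theorem B, check that the result is a prism, and apply Ishizuka's theorem on towers generated by prisms [I].

### What is new

1. **The tower needs neither Theorem A nor Theorem B.** We construct a Frobenius lift by solving the single equation $g(y_1,z_1)=\theta^2g$. Hensel's lemma applies because of the $p$-th power of Euler's identity (§3). We then check the tower axioms directly (§4). Groups are needed only to give the tilt its second name, $k[[u,v]]^{G_k}$.
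2. **Theorem A needs no invariant theory in characteristic $p$.** The equations of $E_6$ and $E_8$ come from one orbit count, and $D_n$ and $E_7$ follow by a sign change. A single degree count in characteristic zero proves generation for all types, including those with $G_k$ nonreduced (§5). The characteristic $p$ description becomes a corollary.

Hayashi's proof of Theorem B is already short. For completeness, §6 gives a streamlined version of it.

Several ingredients are borrowed. The shape of the tower is Ishizuka's [I]. Products over exceptional orbits are Klein's ground forms [K]. The $p$-th powers of partial derivatives appear in Zdanowicz's criterion for lifting Frobenius modulo $p^2$ [Z]; see also Kawakami–Takamatsu [KT]. Comparing the two syzygy degrees of three binary forms is the "syzygy gap" method of Han and Monsky [M].

## 2. Two preliminary facts

Put
$$B=W[[x,y,z]]/(f),\qquad \mathfrak a=(x,y,z)B,\qquad \bar B=B/pB.$$
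The rings $B$ and $B/\mathfrak a=W$ are $p$-torsion-free.

By Cohen's structure theorem, $W[[x,y,z]]$ surjects onto $S$. Since $p\in(x,y,z)S$, the kernel contains an element $p-Q$ with $Q\in(x,y,z)$. The quotient by $p-Q$ is regular of dimension three, so it equals $S$. Hence
$$R=B/(p-Q),\qquad Q\in\mathfrak a. \tag{1}$$

**Lemma 1.** *The rings $\bar B$, $W[x,y,z]/(f)$ and $\bar K[x,y,z]/(f)$ are normal domains.*

*Proof.* By inspection, in characteristic $0$ or $p$ the only common zero of $g,g_y,g_z$ is the origin. A repeated factor of $g$ would divide all three, and $p\nmid g$. So $g$ is a squarefree nonunit in each of the factorial rings $C=k[[y,z]]$, $W[y,z]$, $\bar K[y,z]$. In particular, $C[x]/(x^2+g)$ is a domain.

Suppose $\alpha+\beta x$ is integral over $C$, with $\alpha,\beta\in\operatorname{Frac}C$. Its trace $2\alpha$ and norm $\alpha^2+\beta^2g$ lie in $C$. Thus $\alpha\in C$ and $\beta^2g\in C$. As $g$ is squarefree, $\beta\in C$. ∎

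## 3. A Frobenius lift from the equation

In this section, "form" means weighted homogeneous polynomial.

**Lemma 2.** *Every form of weight $2ap$ in $k[y,z]$ lies in the ideal*
$$J=\big(g_y^{\,p},\ g_z^{\,p},\ g^{(p+1)/2}\big).$$

*Proof.* Put $\varepsilon=b+c-a$. This is $2$ in type $A$ and $1$ otherwise. The three generators have weights
$$d_1=p(2a-b),\qquad d_2=p(2a-c),\qquad d_3=(p+1)a,$$
all less than $2ap$. (A generator that happens to vanish is kept, with this weight.) By Hilbert's syzygy theorem, their syzygy module is free of rank two. Let $e_1\le e_2$ be the weights of a homogeneous basis. The Hilbert series of $k[y,z]/J$ is
$$\frac{1-t^{d_1}-t^{d_2}-t^{d_3}+t^{e_1}+t^{e_2}}{(1-t^b)(1-t^c)}.$$
It is a polynomial, since $J$ vanishes only at the origin. So the numerator has a double zero at $t=1$, which gives
$$e_1+e_2=d_1+d_2+d_3=4ap+a-p\varepsilon.$$

Suppose the lemma fails. Then the numerator has degree at least $2ap+b+c$, so
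$$e_2\ge 2ap+a+\varepsilon,\qquad e_1\le 2ap-(p+1)\varepsilon.$$
The $p$-th power of Euler's identity $b\,yg_y+c\,zg_z=2a\,g$ gives the syzygy
$$\big(b\,y^p,\ c\,z^p,\ -2a\,g^{(p-1)/2}\big).$$
It is nonzero because $p\nmid c$. Its weight is $2ap<e_2$, so it is a multiple of the first basis element. Its entries therefore have a common factor $h$ of weight at least $(p+1)\varepsilon$. In particular $h\mid z^p$. This is impossible:

- In type $A$, the weight of $z^p$ is $2p<2(p+1)$.
- In type $D$, the prime $p$ does not divide both $a$ and $b$, so $h$ divides $y^p$ or $g^{(p-1)/2}$. As $z^2\nmid g$, it follows that $h$ divides $z^{(p-1)/2}$, which has weight $p-1$.
- In type $E$, we have $p\nmid b$, so $h$ also divides $y^p$ and is constant. ∎

**Proposition 3.** *The ring $B$ has a Frobenius lift $\varphi$ extending $\sigma$, with $\varphi(\mathfrak a)\subset\mathfrak a$.*

*Proof.* We look for forms $y_1,z_1,\theta\in W[y,z]$ of weights $pb$, $pc$, $(p-1)a$ such that
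$$g(y_1,z_1)=\theta^2g. \tag{2}$$
The triple $\big(y^p,z^p,(-g)^{(p-1)/2}\big)$ solves (2) modulo $p$. Suppose it has been lifted to a solution modulo $p^j$. Adding $p^j(y',z',\theta')$ changes $g(y_1,z_1)-\theta^2g$ by
$$p^j\big(g_y^{\,p}\,y'+g_z^{\,p}\,z'\pm2g^{(p+1)/2}\,\theta'\big)\pmod{p^{j+1}}.$$
The error to be cancelled is $p^j$ times a form of weight $2ap$, so Lemma 2 gives a solution modulo $p^{j+1}$. The limit solves (2).

Extend $\sigma$ to a continuous endomorphism $\varphi$ of $W[[x,y,z]]$ by
$$x\mapsto x\theta,\qquad y\mapsto y_1,\qquad z\mapsto z_1.$$
Then $\varphi(f)=\theta^2f$, so $\varphi$ descends to $B$, and it preserves $\mathfrak a$. In $\bar B$ we have $-g=x^2$, hence $x\theta=x^p$. So $\varphi$ lifts Frobenius. ∎

## 4. The tower

We recall the definition of Ishiro, Nakazato and Shimomoto [INS, Definitions 3.4 and 3.21]. Given ring maps $t_i\colon R_i\to R_{i+1}$ for $i\ge0$, write $\bar R_i=R_i/pR_i$. They form a *perfectoid tower arising from $(R,(p))$* if the following hold for all $i$.

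- **(a)** $R_0=R$.
- **(b)** The map $\bar t_i\colon\bar R_i\to\bar R_{i+1}$ is injective.
- **(c), (d)** The Frobenius of $\bar R_{i+1}$ equals $\bar t_i\circ F_i$ for a surjection $F_i\colon\bar R_{i+1}\to\bar R_i$.
- **(e)** The element $p$ lies in the Jacobson radical of $R_i$.
- **(f)** There is a principal ideal $I_1\subset R_1$, independent of $i$, with $I_1^p=pR_1$ and $\ker F_i=I_1\bar R_{i+1}$.
- **(g)** The $p$-power torsion of $R_i$ is killed by $p$. There is a bijection from the $p$-power torsion of $R_{i+1}$ to that of $R_i$, compatible with $F_i$.

The *tilt* consists of the rings $R_j^{s.\flat}=\varprojlim_{i\ge j}(\bar R_i,F_i)$, with transition maps induced by the $\bar t_i$.

**Proof of Theorem C.** Put
$$R_i=B/(p-\varphi^i(Q)),$$
with $t_i$ induced by $\varphi$. These are local rings with residue field $k$, and $R_0=R$ by (1). This gives (a) and (e).

Let $q$ be the image of $Q$ in $\bar B$. Then $\bar R_i=\bar B/(q^{p^i})$, and $\bar t_i$ is the $p$-th power map. Since $\bar B$ is a normal domain, $h^p\in(q^{p^{i+1}})$ implies $h\in(q^{p^i})$. This gives (b). Conditions (c) and (d) hold with $F_i$ the natural projection.

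For (f), write
$$\varphi(Q)=Q^p+ph. \tag{3}$$
Here $h\in\mathfrak a$, because $ph\in\mathfrak a$ and $B/\mathfrak a$ is torsion-free. In $R_1$ we obtain $Q^p=p(1-h)$, with $1-h$ a unit. So $I_1=QR_1$ satisfies $I_1^p=pR_1$. The image of $Q\in R_1$ in $\bar R_{i+1}$ is $q^{p^i}$, which generates $\ker F_i$.

For (g), first let $q\ne0$. If $pr=(p-\varphi^i(Q))s$ in $B$, then reduction modulo $p$ shows that $p\mid s$. Cancelling $p$ shows that $r=0$ in $R_i$. So every $R_i$ is $p$-torsion-free. If instead $q=0$, then $Q\in p\mathfrak a$, so $R_i=\bar B$ and $F_i$ is the identity. In both cases (g) holds.

Finally, $\bar B$ is a complete Noetherian local ring, so
$$R_j^{s.\flat}=\varprojlim_i\bar B/(q^{p^i})=\bar B=k[[x,y,z]]/(f),$$
and the transition maps are Frobenius. The isomorphism $\bar B\cong k[[u,v]]^{G_k}$ is (5) below. ∎

**Remark.** This proof works for every Frobenius lift preserving $\mathfrak a$, including the one used in [H, Theorem 5.4]. It also gives the assertion there that $(B,(\xi))$ is a prism, where $\xi=p-Q$. Since $B$ is a complete local domain and $\xi$ is a nonzero nonunit, only $p\in(\xi,\varphi(\xi))$ needs checking. Modulo this ideal, (3) reads $p(1-p^{p-1}-h)=0$, and the second factor is a unit.

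## 5. The quotient description

### The groups

Embed $\mu_m$ in $\mathrm{SL}_{2,W}$ by $t\mapsto\operatorname{diag}(t,t^{-1})$. For even $m$, put $\mathbf D_{2m}=\mu_m\sqcup\tau\mu_m$, where $\tau(u,v)=(-v,u)$.

The groups $\mathbf T,\mathbf O,\mathbf I$ are the double covers of the rotation groups of the tetrahedron, octahedron and icosahedron. Their classical matrices, listed in [H, Definition 3.3], have entries in $\mathbb Z[\frac12,\zeta_8]$ or $\mathbb Z[\frac15,\zeta_5]$. They therefore define constant subgroups of $\mathrm{SL}_{2,W}$. We use two elementary facts about these groups.

- The commutator subgroups are $[\mathbf O,\mathbf O]=\mathbf T$ and $[\mathbf I,\mathbf I]=\mathbf I$.
- Let $(\Gamma,r)$ be $(\mathbf O,4)$ or $(\mathbf I,5)$. The rotations about an edge axis, a face axis and a vertex axis give maximal cyclic subgroups $\Gamma_e\subset\Gamma$ of order $2e$, for $e=2,3,r$. Each contains $-1$.

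Every $G$ in the table is an extension of a constant group of order prime to $p$ by some $\mu_m$, where either may be trivial. Taking $G$-invariants amounts to taking the degree-zero part of a $\mathbb Z/m$-grading and then averaging. Both operations are exact, so $G$ is linearly reductive.

From now on, "form" means homogeneous polynomial in $P=W[u,v]$.

**Lemma 4.** *There are $G$-invariant forms $X,Y,Z$ of degree at least two such that*
$$f(X,Y,Z)=0,\qquad Y,Z\text{ are coprime modulo }p,\qquad \deg Y\cdot\deg Z=2\cdot\#G.$$

*Proof.* **Type $A_{m-1}$.** Take
$$X=\tfrac12(u^m-v^m),\qquad Y=\tfrac{\sqrt{-1}}2(u^m+v^m),\qquad Z=uv.$$

**Type $D_n$.** Take the preceding forms with $m=2(n-2)$. The element $\tau$ sends $(X,Y,Z)$ to $(-X,Y,-Z)$. The triple $(XZ,Y,Z^2)$ works, since $f(XZ,Y,Z^2)=Z^2(X^2+Y^2+Z^m)=0$.

**Types $E_6$ and $E_8$.** Let $(\Gamma,r)$ be $(\mathbf O,4)$ or $(\mathbf I,5)$, respectively. Put $N=\#\Gamma/2$. Then $G=[\Gamma,\Gamma]$ and $p\nmid\#\Gamma$. The eigenvalues of elements of $\Gamma$ are roots of unity of order prime to $p$. Such roots lie in $W$ and remain distinct modulo $p$.

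For $e=2,3,r$, choose a linear form $\ell_e$ that is an eigenvector of $\Gamma_e$ and is nonzero modulo $p$. Taking the product over coset representatives, put
$$\Phi_e=\prod_{\gamma\in\Gamma/\Gamma_e}\gamma\ell_e,\qquad \deg\Phi_e=N/e.$$
The group $\Gamma$ permutes the factors up to units. It therefore acts on $\Phi_e$ through a character, so $\Phi_e$ is $G$-invariant.

*The $\Phi_e$ are pairwise coprime modulo $p$.* Consider the stabilizer in $\Gamma$ of the line $k\bar\ell_e$. It acts faithfully on that line, since an element with an eigenvalue congruent to $1$ is the identity. So it is cyclic, and by maximality it equals $\Gamma_e$. Thus each linear factor of $\bar\Phi_e$ spans a line with stabilizer of order $2e$. These orders differ for the three values of $e$.

*The three forms $\Phi_e^{\,e}$, all of degree $N$, are linearly dependent.* Let $\Sigma$ be a set of representatives for $\Gamma/\{\pm1\}$. Up to a unit, $\Phi_e^{\,e}=\prod_{\gamma\in\Sigma}\gamma\ell_e$. Each element of $\Gamma$ permutes $\Sigma$ up to signs, so it multiplies all three forms by the same sign. Hence any linear combination of them has a $\Gamma$-stable zero set in $\mathbb P^1(K)$. All but finitely many points of $\mathbb P^1(K)$ have orbits of size $N$. Choose two points in distinct such orbits, and a nontrivial combination vanishing at both. It has degree $N$ and at least $2N$ zeros, so it is zero.

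Scale this relation so that its coefficients lie in $W$ and are not all divisible by $p$. All three are then units, by pairwise coprimality modulo $p$. Units of $W$ have $e$-th roots. So suitable unit multiples $X,Y,Z$ of $\Phi_2,\Phi_3,\Phi_r$ satisfy
$$X^2+Y^3+Z^r=0.$$
Their degrees are $(12,8,6)$ for $E_6$ and $(30,20,12)$ for $E_8$, as required.

**Type $E_7$.** Start with the forms for $E_6$. The nontrivial element of $\mathbf O/\mathbf T$ multiplies each by a sign. It fixes $Y^3=-X^2-Z^4$, so it fixes $Y$.

A nonzero vector $w$ with $\ell_4(w)=0$ is an eigenvector of a generator $\gamma$ of $\Gamma_4$, with eigenvalue $\lambda$ of order $8$. By coprimality $X(w)\neq0$, and $X(\gamma w)=\lambda^{12}X(w)=-X(w)$. So the sign on $X$ is $-1$. The same argument with $\Gamma_2$, where $\lambda$ has order $4$, shows that the sign on $Z$ is $\lambda^6=-1$.

Hence $(XZ,Z^2,Y)$ is an $\mathbf O$-invariant triple, of degrees $(18,12,8)$. It works, since $f(XZ,Z^2,Y)=Z^2(X^2+Z^4+Y^3)=0$. ∎

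**Lemma 5.** *For any forms as in Lemma 4, $P^G=W[X,Y,Z]\cong W[x,y,z]/(f)$.*

*Proof.* The reductions $\bar Y,\bar Z$ form a homogeneous regular sequence. So $k[u,v]$ is free of rank $\deg Y\cdot\deg Z=2\cdot\#G$ over the polynomial ring $k[\bar Y,\bar Z]$. Lift a homogeneous basis and apply Nakayama's lemma in each degree. This shows that $W[Y,Z]$ is a polynomial ring, over which $P$ is free of the same rank.

By Lemma 1, $X$ has degree two over $\bar K(Y,Z)$. Hence $W[X,Y,Z]\cong W[x,y,z]/(f)$, and
$$[\bar K(u,v):\bar K(X,Y,Z)]=\#G.$$
In characteristic zero, $G(\bar K)$ is a group of order $\#G$, acting faithfully on $\bar K(u,v)$. By Galois theory, its fixed field is therefore $\bar K(X,Y,Z)$.

Any $h\in P^G$ is thus uniquely of the form $\alpha+\beta X$ with $\alpha,\beta\in\bar K(Y,Z)$. By uniqueness, $\alpha$ and $\beta$ are fixed by $\operatorname{Gal}(\bar K/K)$. So $h$ lies in the fraction field of $W[X,Y,Z]$. It is integral over this ring, which is normal by Lemma 1. Hence $h\in W[X,Y,Z]$. ∎

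**Proof of Theorem A.** The group scheme $G$ acts on $W[[u,v]]$ degree by degree. Completing Lemma 5 therefore gives
$$W[[u,v]]^G=B. \tag{4}$$
Put $\xi=p-Q(X,Y,Z)$ and $A=W[[u,v]]/(\xi)$. Since $Q(X,Y,Z)\in(u,v)^2$, the ring $A$ is a complete regular local ring of dimension two, with $p$ in the square of its maximal ideal. Taking invariants of
$$0\to W[[u,v]]\xrightarrow{\ \xi\ }W[[u,v]]\to A\to0$$
gives $A^G=B/(p-Q)=R$, by (4), (1) and linear reductivity. ∎

The same sequence with $p$ in place of $\xi$ gives the identification used in Theorem C:
$$k[[u,v]]^{G_k}=\bar B. \tag{5}$$

## 6. Proof of Theorem B

Let $V=\bigoplus\Lambda x_i$ and $M=\operatorname{Sym}^pV$. Let $H$ act on $V'=V\otimes_{\Lambda,\sigma}\Lambda$ through $F$. Modulo $p$, the matrix coefficients of $V'$ are the $p$-th powers of those of $V$. So the linear map
$$V'\to M/pM,\qquad x_i\otimes1\mapsto x_i^p,$$
is $H$-equivariant. Apply exactness of invariants to the surjection $\operatorname{Hom}(V',M)\to\operatorname{Hom}(V',M/pM)$. This lifts our map to an equivariant map $V'\to M$.

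Extend it to an equivariant algebra map $\psi\colon\operatorname{Sym}V'\to\operatorname{Sym}V$. Then $\varphi(h)=\psi(h\otimes1)$ is an $F$-equivariant Frobenius lift extending $\sigma$. It preserves invariants, because $h\otimes1$ is invariant whenever $h$ is.

For invariant $h$, the element $\varphi(h)-h^p$ is an invariant of $p\operatorname{Sym}V$. By exactness applied to the surjection $\operatorname{Sym}V\to p\operatorname{Sym}V$, it is $p$ times an invariant. So $\varphi$ restricts to a Frobenius lift of $(\operatorname{Sym}V)^H$.

Finally, $\varphi$ multiplies degrees by $p$. It therefore extends to power series, where the same assertions hold degree by degree. ∎
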